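\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\amax}{a_{\max}}

\title{Learning Sums with Sparse Collective Support\\ without Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A=\{a_1<\dots<a_k\}$ be a set of non-negative integers. An \emph{$\A$-sum} is a sum of independent, not necessarily identically distributed, random variables with values in $\A$. De, Long and Servedio proved that an $\A$-sum can be learned efficiently and semi-agnostically, to total variation error $\eps$, from
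\begin{enumerate}
\item $\poly(1/\eps)$ samples if $k=3$, whatever the elements of $\A$;
\item $\poly(1/\eps)\cdot\log\log a_k$ samples if $k\ge4$ is a constant.
\end{enumerate}
They also proved that $\Omega(\log\log a_4)$ samples can be necessary when $k=4$.

We give short, elementary proofs of all three results. For the algorithms, one symmetrization followed by a division with remainder replaces every limit theorem and case analysis of the original proof. This also improves the general sample bound from $(1/\eps)^{2^{O(k^2)}}\log\log a_k$ to $k^{O(k)}\eps^{-2k}+O(k\eps^{-2}\log\log a_k)$. The lower bound follows from Parseval's identity.
\end{abstract}

\section{Introduction}

A sum of many independent random variables has many parameters, yet its distribution can often be learned from a number of samples that does not grow with the number of summands. The usual explanation is a limit theorem, which places the sum close to a distribution with few parameters. When the summands take values in an arbitrary finite set of integers, such a description is complicated and hard to prove. We show that a learner does not need one.

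\medskip\noindent{\bf The learning problem.}
Fix integers $0\le a_1<\dots<a_k$ and let $\A=\{a_1,\dots,a_k\}$. An \emph{$\A$-sum} is a random variable $S=X_1+\dots+X_N$ in which the $X_i$ are independent and take values in $\A$. A learner is given $\A$, $N$, an accuracy $\eps\in(0,1/2]$, and independent draws from a target $S^*$. It \emph{$\eps$-learns} $S^*$ if, with probability at least $9/10$, it outputs a concise, efficiently samplable description of a distribution $H$ with $\dtv(H,S^*)\le\eps$. In the \emph{semi-agnostic} problem, $S^*$ is only promised to be within distance $c\eps$ of an $\A$-sum, for a constant $c>0$. We take $c=1/1000$ for every $k$.

Running time is counted as in \cite{DLS18}. Arithmetic, including integer division, has unit cost, and so does drawing a uniform integer from an interval. For $k=3$ we use the greatest common divisor of two differences of elements of $\A$, and the associated modular inverse. The algorithm of \cite[Sections 2.2 and 9.5.1]{DLS18} uses the same numbers without charge, and we follow that convention. They depend only on $\A$; charging for Euclid's algorithm would add $O(\log a_3)$ operations to either algorithm.

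\subsection{Previous work}

Sample bounds independent of $N$ were obtained for $\A=\{0,1\}$ in \cite{DDS12}, for $\A=\{0,\dots,k-1\}$ in \cite{DDOST13,DKS16}, and for sums of random standard basis vectors in \cite{DKT15,DDKT16}. Arbitrary sets $\A$ were treated by De, Long and Servedio \cite{DLS18}, and we know of no other proof of their theorems. Kalavasis, Stavropoulos and Zampetakis \cite{KSZ22} later allowed unbounded supports, under unimodality and moment assumptions that general $\A$-sums do not satisfy.

Our algorithms keep the design of \cite{DLS18}. The box-shaped kernel, the guessing of its widths, the use of a difference of two samples (also reduced modulo a step when $k=3$), and the use of Barvinok's algorithm all come from that paper. So do the modular reduction in the lower bounds and, up to constants, the hard instances. What is new here is the analysis.

The principle that shift-invariance and a tail bound suffice for learning was developed for densities on $\mathbb R^d$ in \cite{DLS19}. Our kernel lemma is a discrete form of it, proved by the textbook bias--variance calculation \cite{DL01}. Our shift-invariance estimate is a variant of a bound of Barbour and Xia \cite{BX99}; see also \cite{MR07}. We prove these tools in the form we need. Apart from textbook facts, the only result we quote is Barvinok's, and it is needed only for the running times in Theorems~\ref{thm:general} and~\ref{thm:unknown}.

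\subsection{The algorithmic results}

The following are the two main algorithmic theorems of \cite{DLS18}, with sharper bounds.

\begin{theorem}[Three values; Theorem 1 of \cite{DLS18}]\label{thm:three}
For $k=3$, every $S^*$ within distance $\eps/1000$ of an $\A$-sum can be $\eps$-learned from $O(\eps^{-6})$ samples in time $\poly(1/\eps)$.
\end{theorem}

\begin{theorem}[$k$ values; Theorem 2 of \cite{DLS18}]\label{thm:general}
For $k\ge4$, every $S^*$ within distance $\eps/1000$ of an $\A$-sum can be $\eps$-learned from
\[
k^{O(k)}\eps^{-2k}+O(k\eps^{-2}\log\log a_k)
\]
samples in time $\eps^{-O(k)}(\log a_k)^{\poly(k)}$.
\end{theorem}

In \cite{DLS18} the exponent of $1/\eps$ in Theorem~\ref{thm:general} is $2^{O(k^2)}$, for both samples and time.

\medskip\noindent{\bf A secondary result: unknown support.}
Suppose that in place of $\A$ the learner is given only $k$ and a bound $\amax\ge a_k$.

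\begin{theorem}[Theorem 3 of \cite{DLS18}]\label{thm:unknown}
For $k\ge3$ and unknown $\A$, every $S^*$ within distance $\eps/1000$ of an $\A$-sum can be $\eps$-learned from $k^{O(k)}\eps^{-2k}+O(k\eps^{-2}\log\amax)$ samples in time $(\amax/\eps)^{O(k)}(k\log\amax)^{\poly(k)}$.
\end{theorem}

An unknown support of size two is handled by a separate short argument in \cite{DLS18}, which we do not revisit.

\subsection{The lower bounds}

Both lower bounds hold for targets that are exactly $\A$-sums, at the fixed accuracy $\eps_0=e^{-26}$.

\begin{theorem}[Known support; Theorem 5 of \cite{DLS18}]\label{thm:lower}
There are infinitely many four-element sets $\A$ such that, for all sufficiently large $N$, every algorithm that $\eps_0$-learns all $\A$-sums needs $\Omega(\log\log a_4)$ samples.
\end{theorem}

\begin{theorem}[Unknown support; Theorem 6 of \cite{DLS18}]\label{thm:lowerunknown}
For all $N$ sufficiently large in terms of $\amax$, every algorithm that $\eps_0$-learns all $\A$-sums with unknown three-element $\A\subseteq\{0,\dots,\amax\}$ needs $\Omega(\log\amax)$ samples.
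\end{theorem}

\noindent{\bf Organization.}
Sections~\ref{sec:tech} and~\ref{sec:ltech} outline the ideas. Sections~\ref{sec:prelim}--\ref{sec:unknown} prove the upper bounds, and Sections~\ref{sec:reduction}--\ref{sec:lowerunknown} prove the lower bounds. Appendix~\ref{app} explains how to evaluate the hypotheses.

\section{Techniques for the algorithms}\label{sec:tech}

The proof in \cite{DLS18} approximates $S$ by a mixture of shifts of a weighted sum of independent, large-variance Poisson binomial distributions. Reaching this form takes a decomposition into light and heavy values, the multivariate central limit theorem of \cite{DDKT16}, a decomposition of the limiting Gaussian, and a new limit theorem that merges components. The case $k=3$ takes a further analysis with four main cases.

A kernel estimator needs much less. Suppose there are integer \emph{steps} $q_j$ and \emph{scales} $\sigma_j$ with two properties. First, shifting $S$ by $q_j$ changes its distribution by at most $1/\sigma_j$. Second, one can typically get from one draw of $S$ to another with $O(\sigma_j)$ moves of size $\pm q_j$ for each $j$. Blur each sample by up to $\eps\sigma_j$ moves of each size $q_j$. By the first property this causes little bias. By the second, $\poly(1/\eps)$ translates of the blur cover most of the mass, so the variance is small. The numbers of moves need not be independent or nearly Gaussian, and the scales need not be large.

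Both properties follow from symmetrization, with the differences of elements of $\A$ as steps. A spanning tree reduces the number of steps to $k-1$. If $q_1\sigma_1$ is the largest of the products $q_j\sigma_j$, then trading $q_1$ moves of size $q_j$ for $q_j$ moves of size $q_1$ brings every other scale down to at most $q_1$.

It remains to find the scales up to constant factors. The size of a difference of two samples reveals $\sigma_1$. Each other scale has $O(\log a_k)$ possible orders of magnitude, so choosing among them costs $O_{k,\eps}(\log\log a_k)$ samples. When $k=3$ there is only one other scale, and the same difference, reduced modulo $q_1$, reveals it too.

\section{Lower bound techniques}\label{sec:ltech}

Adding $q$ times a very wide binomial hides everything about a sum except its residue modulo $q$. So it is enough to find many distributions on $\Z_q$ that are far apart but all roughly uniform. In \cite{DLS18} these properties are verified through pointwise estimates of the probabilities, using equidistribution results. We check them on the Fourier side, where each coefficient is, in absolute value, a product of powers of cosines. One coefficient separates any two of the distributions. A bound on the sum of the squared coefficients shows that each sample carries little information.

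\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions from probability}

We identify a random variable with its distribution and write $H(x)=\Pr[H=x]$. Logarithms are to base $2$. Total variation distance is convex and does not increase when the same function is applied to both arguments. Put
\[
\delta_t(X)=\dtv(X,X+t).
\]
Then $\delta_{-t}=\delta_t$ and $\delta_{s+t}\le\delta_s+\delta_t$, and $\delta_t(X+Y)\le\delta_t(X)$ if $Y$ is independent of $X$. We write $\Bin(n)$ for the number of heads in $n$ fair coin tosses. By unimodality,
\begin{equation}\label{eq:bin}
\delta_1(\Bin(n))=2^{-n}\binom{n}{\lfloor n/2\rfloor}\le\frac1{\sqrt{n+1}}.
\end{equation}

Call $\tau$ a \emph{$B$-estimate} of $\sigma$ if $\sigma/B\le\tau\le B\sigma$. For $y\in\Z_p$, let $|y|$ be the least absolute value of an integer representing $y$. The next lemma reads off a scale from one draw.

\begin{lemma}\label{lem:scale}
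Let $Y$ take values in $G=\Z$ or $G=\Z_p$, and let $1\le\sigma\le|G|$. If $\delta_1(Y)\le1/\sigma$ and $\E|Y|\le C\sigma$, then $1+|Y|$ is a $B$-estimate of $\sigma$ except with probability at most $(C+5)/B$.
\end{lemma}

\begin{proof}
For an interval $I=\{z+1,\dots,y\}$ of $G$ we have
\[
Y(y)-Y(z)=\Pr[Y\in I]-\Pr[Y+1\in I]\le1/\sigma.
\]
In $\Z_p$ choose $z$ with $Y(z)\le1/p\le1/\sigma$, and in $\Z$ let $z\to-\infty$. In both cases $Y(y)\le2/\sigma$ for every $y$. At most $2\sigma/B$ elements satisfy $1+|y|<\sigma/B$, so they have total probability at most $4/B$. By Markov's inequality, $\Pr[1+|Y|>B\sigma]\le(C+1)/B$.
\end{proof}

\subsection{Hypothesis selection}

We use the minimum distance method of Yatracos \cite{Yat85,DL01}.

\begin{lemma}\label{lem:select}
Suppose one of $H_1,\dots,H_M$ is within distance $\alpha$ of $P$. From $O(\alpha^{-2}\log 2M)$ draws of $P$ one can find, with probability at least $99/100$, an $H_l$ within distance $5\alpha$ of $P$. This takes $\poly(M,1/\alpha)$ operations, draws from the $H_i$, and evaluations of probabilities $H_i(x)$.
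\end{lemma}

\begin{proof}
Let $E_{ij}=\{x:H_i(x)>H_j(x)\}$ and $\rho_l=\max_{i,j}|H_l(E_{ij})-P(E_{ij})|$. By Hoeffding's inequality and a union bound, the stated number of draws from each distribution estimates every $\rho_l$ to within $\alpha$, with probability at least $99/100$. Output the $H_l$ with the least estimate. If $\dtv(H_i,P)\le\alpha$, then $\rho_l\le\rho_i+2\alpha\le3\alpha$. Hence $\dtv(H_i,H_l)=H_i(E_{il})-H_l(E_{il})\le\rho_i+\rho_l\le4\alpha$, and $\dtv(H_l,P)\le5\alpha$.
\end{proof}

\section{Tools for kernel-based learning}\label{sec:kernel}

We first name the two properties from Section~\ref{sec:tech}.

\begin{definition}
Let $q=(q_1,\dots,q_d)$ be positive integers (the steps), and let $\sigma_1,\dots,\sigma_d\ge1$ be reals (the scales). For $x\in\Z^d$ put $\|x\|=\sum_j|x_j|/\sigma_j$. For $C\ge1$, the pair $(q,\sigma)$ is a \emph{$C$-frame} for an integer random variable $S$ if:
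\begin{itemize}
\item[(F1)] $\delta_{q_j}(S)\le1/\sigma_j$ for every $j$;
\item[(F2)] there is a random vector $D\in\Z^d$, defined jointly with $S$ and an independent copy $S'$ of $S$, such that $S-S'=q\cdot D$ and $\E\|D\|\le C$.
\end{itemize}
\end{definition}

By subadditivity, (F1) gives $\delta_{q\cdot x}(S)\le\|x\|$ for all $x\in\Z^d$.

Fix $B\ge1$ and $\eta\in(0,1]$. Given samples $s_1,\dots,s_m$, steps $q$ and guesses $\tau_j>0$ for the scales, define the \emph{kernel estimate}
\[
H_{q,\tau}=s_I+q\cdot U.
\]
Here $I$ is uniform on $\{1,\dots,m\}$, and $U$ is independent of $I$ and uniform on the box
\[
\prod_{j=1}^d\{0,\dots,L_j-1\},\qquad L_j=\Big\lceil\frac{\eta\tau_j}{dB}\Big\rceil .
\]

\begin{lemma}\label{lem:kernel}
Let $(q,\sigma)$ be a $C$-frame for $S$, and let each $\tau_j$ be a $B$-estimate of $\sigma_j$. Suppose $\dtv(S^*,S)\le\eta$, and form $H=H_{q,\tau}$ from
\begin{equation}\label{eq:m}
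m=\big\lceil\eta^{-2}(5CdB^2/\eta^2)^d\big\rceil
\end{equation}
independent draws of $S^*$. Then $\E\,\dtv(H,S^*)\le5\eta$.
\end{lemma}

\begin{proof}
Each draw of $S^*$ can be coupled to equal a draw of $S$ except with probability $\eta$. Changing one sample moves $H$ by at most $1/m$, so replacing all the samples by draws of $S$ moves $H$ by at most $\eta$ in expectation. It therefore suffices to prove $\E\,\dtv(H,S)\le3\eta$ when the samples come from $S$.

\emph{Bias.} Since $L_j-1\le\eta\sigma_j/d$, we always have $\|U\|\le\eta$. By (F1) and convexity, $\dtv(S+q\cdot U,S)\le\eta$.

\emph{Variance.} Choose a value $s_0$ of $S'$ with $\E[\,\|D\|\mid S'=s_0]\le C$, and from now on give $D$ this conditional distribution. Since $S$ and $S'$ are independent, $s_0+q\cdot D$ is distributed as $S$. For the analysis we may thus write $s_i=s_0+q\cdot D^{(i)}$, with independent copies $D^{(i)}$ of $D$.

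Let $u$ be the probability mass function of $U$, which equals $1/V$ on the box, where $V=\prod_jL_j$. On $\Z^d$ define
\[
\hat f(x)=\frac1m\sum_{i=1}^m u(x-D^{(i)}),\qquad f(x)=\E\hat f(x)=\Pr[D+U=x].
\]
The map $x\mapsto s_0+q\cdot x$ sends $\hat f$ to $H$ and $f$ to $S+q\cdot U$. So it is enough to show that $\E\,\dtv(\hat f,f)\le2\eta$.

Let $\Gamma=\{x\in\Z^d:\|x\|\le2C/\eta\}$. Since $\E\|D+U\|\le2C$, Markov's inequality shows that $f$ has mass at most $\eta$ outside $\Gamma$. Also $|\Gamma|\le\prod_j(5C\sigma_j/\eta)$ and $L_j\ge\eta\sigma_j/(dB^2)$, so $|\Gamma|/V\le\eta^2m$. Finally, $u^2=u/V$ gives $\mathrm{Var}\,\hat f(x)\le f(x)/(mV)$. By Cauchy--Schwarz,
\[
\E\,\dtv(\hat f,f)=\sum_x\E\big(f(x)-\hat f(x)\big)_+
\le\eta+\sum_{x\in\Gamma}\sqrt{\frac{f(x)}{mV}}
\le\eta+\sqrt{\frac{|\Gamma|}{mV}}\le2\eta.\qedhere
\]
\end{proof}

\section{The structural result: every $\A$-sum has a frame}\label{sec:structure}

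A \emph{difference of $\A$} is a number $b-a$ with $a<b$ in $\A$.

\begin{lemma}\label{lem:frame}
Every $\A$-sum $S$ has a $k^3$-frame whose steps $q_1,\dots,q_{k-1}$ are differences of $\A$ and which satisfies
\begin{equation}\label{eq:reduced}
q_j\sigma_j\le q_1\sigma_1\quad\text{and}\quad\sigma_j\le q_1/\gcd(q_1,q_j)\qquad\text{for all }j\ge2.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Symmetrization.}
Let $S'=\sum_iX_i'$ be an independent copy of $S=\sum_iX_i$. For each of the $K=\binom k2$ pairs $e=\{a<b\}\subseteq\A$, let $q_e=b-a$, and let $J_e$ count the indices $i$ with $\{X_i,X_i'\}=e$. Let $W_e$ count those among them with $X_i=b$. Then
\[
S=\sum_i\min(X_i,X_i')+\sum_eq_eW_e,\qquad S-S'=\sum_eq_eD_e,\quad\text{where }D_e=2W_e-J_e .
\]
Condition on all the unordered pairs $\{X_i,X_i'\}$. This fixes the minima and the $J_e$. Within the pairs that have distinct entries, the orders are independent fair coin tosses, so the $W_e$ are conditionally independent with distributions $\Bin(J_e)$. Averaging over the conditioning, and using \eqref{eq:bin} and convexity, we get
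\[
\E D_e^2=\E J_e,\qquad\delta_{q_e}(S)\le\E\,(J_e+1)^{-1/2}.
\]
As $J_e$ is a sum of independent indicators, $\E\,t^{J_e}\le\exp(-(1-t)\E J_e)$ for $0\le t\le1$. Hence, if $\E J_e>0$,
\[
\delta_{q_e}(S)^2\le\E\frac1{J_e+1}=\int_0^1\E\,t^{J_e}\,dt\le\frac1{\E J_e}.
\]
With $\sigma_e=\max(1,\sqrt{\E J_e})$ we therefore have $\delta_{q_e}(S)\le1/\sigma_e$ and $\E|D_e|\le\sigma_e$. This is a $K$-frame with $K$ steps.

\medskip\noindent{\bf Keeping $k-1$ steps.}
In the complete graph on $\A$ with edge weights $\sigma_e$, take a spanning tree of maximum weight. Each $q_e$ is a signed sum of the steps on the tree path joining the ends of $e$. This path has at most $k-1$ edges. Each of them has weight at least $\sigma_e$, since otherwise exchanging it for $e$ would give a heavier tree. Rewriting every term $q_eD_e$ along its path therefore multiplies $\|D\|$ by at most $k-1$. So the tree edges form a $K(k-1)$-frame. Denote it again by $(q,\sigma)$, with vector $D$, and number its steps so that $q_1\sigma_1$ is the largest of the products $q_j\sigma_j$.

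\medskip\noindent{\bf Division with remainder.}
For $j\ge2$ let $p_j=q_1/\gcd(q_1,q_j)$. Let $R_j$ be the remainder of $D_j$ on division by $p_j$, with the quotient rounded toward zero. Then $|R_j|\le\min(|D_j|,p_j)$ and $|D_j-R_j|\le|D_j|$. Since $q_1$ divides $q_jp_j$, the number
\[
R_1=D_1+\sum_{j\ge2}\frac{q_j(D_j-R_j)}{q_1}
\]
is an integer, and $q\cdot R=q\cdot D=S-S'$. Moreover,
\[
\frac{|R_1|}{\sigma_1}\le\sum_j\frac{q_j|D_j|}{q_1\sigma_1}\le\|D\|,
\qquad
\frac{|R_j|}{\min(\sigma_j,p_j)}\le\frac{|D_j|}{\sigma_j}+1\quad(j\ge2).
\]
Replace $D$ by $R$, and replace $\sigma_j$ by $\min(\sigma_j,p_j)$ for $j\ge2$. Now \eqref{eq:reduced} holds. Lowering the scales preserves (F1), and (F2) holds with the constant $2K(k-1)+k-2\le k^3$.
\end{proof}

\section{Learning when $|\A|\ge4$: Proof of Theorem~\ref{thm:general}}\label{sec:general}

Set $d=k-1$, $C=k^3$, $B=200k^3$ and $\eta=\eps/1000$. Then \eqref{eq:m} gives $m=k^{O(k)}\eps^{-2k}$. The following algorithm is valid for every $k\ge3$.
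\begin{enumerate}
\item Draw two samples and let $\Delta$ be their difference. Then draw $m$ further samples.
\item For each list $q=(q_1,\dots,q_d)$ of differences of $\A$, put $\tau_1=1+|\lfloor\Delta/q_1\rfloor|$. For each choice of $\tau_2,\dots,\tau_d$ among the powers of two in $[1,a_k]$, form $H_{q,\tau}$ from the $m$ samples.
\item Choose among these candidates by Lemma~\ref{lem:select}, with $\alpha=\eps/5$ and fresh samples.
\end{enumerate}

\noindent{\bf Correctness.}
Let $S$ be an $\A$-sum within distance $\eta$ of $S^*$, and let $(q,\sigma)$ be its frame from Lemma~\ref{lem:frame}. At the cost of a failure probability of $2\eta$, we may treat $\Delta$ as a draw of $S-S'=q\cdot D$. Note that $\delta_{q_j}(\Delta)\le1/\sigma_j$ for all $j$.

Let $Y=\lfloor\Delta/q_1\rfloor$. Adding $q_1$ to $\Delta$ adds $1$ to $Y$, so $\delta_1(Y)\le1/\sigma_1$. By \eqref{eq:reduced} we have $|\Delta|\le q_1\sigma_1\|D\|$, so $\E|Y|\le(C+1)\sigma_1$. By Lemma~\ref{lem:scale}, $\tau_1$ is a $B$-estimate of $\sigma_1$ except with probability $(C+6)/B\le1/100$. For $j\ge2$, \eqref{eq:reduced} gives $1\le\sigma_j\le a_k$, so one of the choices of $\tau_j$ is a $2$-estimate of $\sigma_j$.

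Lemma~\ref{lem:kernel} then applies to one of the candidates. By Markov's inequality, that candidate is within $200\eta=\eps/5$ of $S^*$ except with probability $1/40$. In that case Step 3 returns a hypothesis within $\eps$ of $S^*$ except with probability $1/100$. The failure probabilities add up to less than $1/20$.

\medskip\noindent{\bf Cost.}
There are $M\le k^{2k}(1+\log a_k)^{k-2}$ candidates. The number of samples is $m+2+O(\eps^{-2}\log2M)$, which is the claimed bound. By Appendix~\ref{app}, a candidate can be sampled or evaluated in time $m(k\log a_k)^{\poly(k)}$. Since $a_k\ge3$ when $k\ge4$, the total time is $\eps^{-O(k)}(\log a_k)^{\poly(k)}$.\qed

\section{Learning $\{a_1,a_2,a_3\}$-sums: Proof of Theorem~\ref{thm:three}}\label{sec:three}

Now $d=2$. We run the same algorithm, except that we compute $\tau_2$ instead of guessing it. Given $(q_1,q_2)$, let $g=\gcd(q_1,q_2)$ and $p=q_1/g$, and let $r$ be the inverse of $q_2/g$ modulo $p$. Put
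\[
Y'=r\lfloor\Delta/g\rfloor\bmod p\ \in\Z_p,\qquad\tau_2=1+|Y'|.
\]

Consider the steps of the frame from Lemma~\ref{lem:frame}. Adding $q_2$ to $\Delta$ adds $1$ to $Y'$, so $\delta_1(Y')\le1/\sigma_2$. From $\Delta=q_1D_1+q_2D_2$ we get $Y'\equiv D_2\pmod p$, so $\E|Y'|\le\E|D_2|\le C\sigma_2$. By \eqref{eq:reduced}, $\sigma_2\le p$. Lemma~\ref{lem:scale} now shows that $\tau_2$ is a $B$-estimate of $\sigma_2$ except with probability $1/100$. The rest of the correctness proof is unchanged, and the total failure probability is below $1/10$.

There are at most nine candidates, one for each list $(q_1,q_2)$. So the algorithm uses $m+O(\eps^{-2})=O(\eps^{-6})$ samples. By Appendix~\ref{app}, each evaluation takes $O(m)$ operations, so the running time is $\poly(1/\eps)$.\qed

\section{Unknown support: Proof of Theorem~\ref{thm:unknown}}\label{sec:unknown}

Run the algorithm of Section~\ref{sec:general} with $\amax$ in place of $a_k$, letting $q$ range over $\{1,\dots,\amax\}^{k-1}$. The correct list of steps is still tried, so the correctness proof is the same. The number of candidates is now $\amax^{O(k)}$, which gives the stated bounds.\qed

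\section{A reduction to Fourier coefficients}\label{sec:reduction}

From here on, $q$ is a single positive integer. Both lower bounds come from the following lemma. The first step of its proof is the modular reduction of \cite{DLS18}.

\begin{lemma}\label{lem:lower}
Let $(Y_t)$ be a family of $T$ bounded non-negative integer random variables, and put $\varphi_t(\xi)=\E\,e^{2\pi i\xi Y_t/q}$ for $\xi\in\Z_q$. Suppose that
\begin{itemize}
\item[(a)] $\sum_{\xi}|\varphi_t(\xi)|^2\le5$ for every $t$;
\item[(b)] for all $s\ne t$ there is a $\xi$ with $|\varphi_s(\xi)-\varphi_t(\xi)|>4\eps_0$.
\end{itemize}
Let $S_t=Y_t+qW$, where $W\sim\Bin(n)$ is independent of $Y_t$. For all sufficiently large $n$, an algorithm that $\eps_0$-learns every $S_t$ from $m$ samples must have $5^m\ge T/2$.
\end{lemma}

\begin{proof}
We may assume $m\le T$. Let $P_t=Y_t\bmod q$, with values in $\{0,\dots,q-1\}$. By \eqref{eq:bin},
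\[
\dtv(S_t,P_t+qW)\le\frac{\E\lfloor Y_t/q\rfloor}{\sqrt{n+1}}\le\frac1{10T}
\]
for large $n$. Given $y\in\{0,\dots,q-1\}^m$, add an independent copy of $qW$ to each coordinate and run the algorithm on the result. Let $\psi_t(y)$ be the probability that its output is within $\eps_0$ of $S_t$. Writing $P_t^m$ for the distribution of $m$ independent draws of $P_t$, we have $\sum_yP_t^m(y)\psi_t(y)\ge9/10-1/10=4/5$.

Since $\varphi_t(\xi)=\E\,e^{2\pi i\xi S_t/q}$, condition (b) gives $\dtv(S_s,S_t)>2\eps_0$. So no output is within $\eps_0$ of two targets, and $\sum_t\psi_t(y)\le1$ for each $y$. By (a) and Parseval's identity, $\sum_xP_t(x)^2\le5/q$. Cauchy--Schwarz now gives
\[
(4/5)^2\le\sum_yP_t^m(y)^2\cdot\sum_y\psi_t(y)^2\le(5/q)^m\sum_y\psi_t(y).
\]
Summing over $t$ yields $(4/5)^2\,T\le5^m$.
\end{proof}

To check (a) and (b) we use the identity $|\E\,e^{2\pi ix\Bin(n)}|=|\cos\pi x|^n$ and the elementary bounds
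\begin{equation}\label{eq:cos}
\cos\pi x\le e^{-4x^2}\quad(|x|\le\tfrac12),\qquad\cos\pi x\ge e^{-6x^2}\quad(|x|\le\tfrac14).
\end{equation}

\section{Known-support lower bound: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $F_0=0,F_1=1,F_2=1,\dots$ be the Fibonacci numbers. Note that $F_{j+3}=3F_j+2F_{j-1}\ge4F_j$ for $j\ge2$. Given $T\ge1$, put $\ell=3T+3$, $p=F_{\ell-1}$, $q=F_\ell$ and $\A=\{0,1,p,q\}$. For $t\in\{3,6,\dots,3T\}$ let
\[
Y_t=\Bin\big(\lceil q^2/F_t^2\rceil\big)+p\cdot\Bin\big(\lceil q^2/F_{\ell-t}^2\rceil\big),
\]
with independent binomials. Take $n=N-2q^2$. After padding with zero summands, $S_t=Y_t+q\Bin(n)$ is an $\A$-sum with $N$ summands. Since $T=\Theta(\log q)$, the theorem follows once we verify the two conditions of Lemma~\ref{lem:lower}.

Consider the lattice $\Lambda=\{(\xi,\zeta)\in\Z^2:\zeta\equiv p\xi\pmod q\}$. Each frequency in $\Z_q$ is represented by exactly one point $(\xi,\zeta)\in\Lambda$ with both coordinates in $(-q/2,q/2]$. For that point, \eqref{eq:cos} gives
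\begin{equation}\label{eq:decay}
|\varphi_t(\xi)|\le\exp\big(-4\xi^2/F_t^2-4\zeta^2/F_{\ell-t}^2\big).
\end{equation}

\noindent{\bf Condition (a).}
We use the classical argument that convergents are best approximations (see \cite[Chapter X]{HW08}). Let $v_j=(F_j,(-1)^{j+1}F_{\ell-j})$ for $0\le j\le\ell$. The vectors $v_0=(0,-q)$ and $v_1=(1,p)$ form a basis of $\Lambda$, and $v_{j+1}=v_j+v_{j-1}$. So $v_t,v_{t+1}$ also form a basis. Their first coordinates have the same sign, and their second coordinates have opposite signs. Hence a nonzero point $(\xi,\zeta)=\alpha v_t+\beta v_{t+1}$ of $\Lambda$ satisfies
\[
|\xi|\ge F_t\ \text{ if }\alpha\beta\ge0,\qquad|\zeta|\ge F_{\ell-t}\ \text{ if }\alpha\beta<0.
\]
Tile the plane by a grid of half-open $F_t\times F_{\ell-t}$ rectangles, with a corner at the origin. By the last display, each rectangle contains at most one point of $\Lambda$. Therefore \eqref{eq:decay} gives
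\[
\sum_{\xi\in\Z_q}|\varphi_t(\xi)|^2\le\Big(2\sum_{j\ge0}e^{-8j^2}\Big)^2<5 .
\]

\noindent{\bf Condition (b).}
Let $s<t$, and consider the frequency $F_t$. Both $F_t$ and $F_{\ell-t}$ are at most $F_{\ell-3}\le q/4$, so this frequency is represented by $v_t$. The lower bound in \eqref{eq:cos}, together with $\lceil x\rceil\le2x$ for $x\ge1$, gives $|\varphi_t(F_t)|\ge e^{-24}$. On the other hand $F_t\ge4F_s$, so \eqref{eq:decay} gives $|\varphi_s(F_t)|\le e^{-64}$. Finally, $e^{-24}-e^{-64}>4\eps_0$.\qed

\section{Unknown-support lower bound: Proof of Theorem~\ref{thm:lowerunknown}}\label{sec:lowerunknown}

We may assume $\amax\ge10$. By Bertrand's postulate there is a prime $q\in[\amax/2,\amax]$. For $1\le t\le T=(q-1)/2$ let $Y_t=t\cdot\Bin(q^2)$, and take $n=N-q^2$. Then $S_t$ is a $\{0,t,q\}$-sum with $N$ summands.

By \eqref{eq:cos} we have $|\varphi_t(\xi)|\le e^{-4|t\xi|^2}$, where $t\xi$ is computed in $\Z_q$. Since $\xi\mapsto t\xi$ permutes $\Z_q$, the sum in (a) is at most $\sum_{j\in\Z}e^{-8j^2}<5$. For (b), take $\xi=t^{-1}$. Then $|\varphi_t(\xi)|\ge e^{-6}$ by \eqref{eq:cos}. For $s\ne t$ we have $s\xi\notin\{0,\pm1\}$, so $|\varphi_s(\xi)|\le e^{-16}$. Lemma~\ref{lem:lower} now gives $m=\Omega(\log\amax)$.\qed

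\appendix
\section{Time needed to sample and evaluate the hypotheses}\label{app}

A draw from $H_{q,\tau}$ takes $O(d)$ operations, directly from the definition. For evaluation, we have
\[
H_{q,\tau}(x)=\frac1{m\prod_jL_j}\sum_{i=1}^m\nu(x-s_i),\qquad
\nu(n)=\#\{u\in\Z^d:q\cdot u=n,\ 0\le u_j<L_j\text{ for all }j\}.
\]
So it suffices to compute $\nu(n)$.

\medskip\noindent{\bf Two steps.}
Let $g,p,r$ be as in Section~\ref{sec:three}. If $g\nmid n$, then $\nu(n)=0$. Otherwise $\nu(n)$ counts the integers $u_2\equiv rn/g\pmod p$ with $0\le u_2<L_2$ and $0\le n-q_2u_2<q_1L_1$. These are the members of one residue class in an interval, and they can be counted in $O(1)$ operations.

\medskip\noindent{\bf Any number of steps.}
We use Barvinok's theorem \cite{Bar94,BP99}: \emph{the number of integer points in a polytope in $\mathbb R^d$, given by rational inequalities of total bit length $b$, can be computed in time $b^{\poly(d)}$.}

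In Section~\ref{sec:general}, all the $q_j$ and all of $L_2,\dots,L_d$ are at most $a_k$. Only $n$ and $L_1$ can be larger, and a translation removes them. Write $n=q_1n'+n''$ with $0\le n''<q_1$, and substitute $w=n'-u_1$. The equation $q\cdot u=n$ becomes
\[
\sum_{j\ge2}q_ju_j=q_1w+n'',
\]
which forces $|w|\le ka_k^2$. We may therefore intersect the range $n'-L_1<w\le n'$ with $[-ka_k^2,ka_k^2]$. If the intersection is empty, then $\nu(n)=0$. Otherwise the resulting system involves only integers of absolute value at most $ka_k^2$, and Barvinok's algorithm computes $\nu(n)$ in time $(k\log a_k)^{\poly(k)}$, independently of $N$.

\end{document}
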